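# A short proof of the Whitney extension theorem for scales of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi proved a Whitney extension theorem for jets whose components take values in different spaces of a Banach scale with smoothing operators. We give a short, self-contained proof of the full theorem. In each space of the scale, we compare the extension with a Taylor polynomial truncated at the degree that belongs to that space. A single estimate then controls the sizes of the derivatives, the approximation near the closed set, and the derivatives of order $k+1$. The resulting bound is linear in the smoothing constant, which is optimal for $k\ge1$.

## 1. The theorem

We use the setting of [1]. Let $\mathcal I\subset\mathbb R$ have a least element $a_0$. Let $(E_a,\|\cdot\|_a)_{a\in\mathcal I}$ be real or complex Banach spaces with $E_b\subseteq E_a$ and $\|u\|_a\le\|u\|_b$ for $a\le b$. Put $E_\infty=\bigcap_a E_a$. Assume that there are linear operators $S_\theta:E_{a_0}\to E_\infty$, $\theta\ge1$, such that for $a\le b$ in $\mathcal I$,

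$$
\|S_\theta u\|_b\le A_{ab}\,\theta^{b-a}\|u\|_a,
\qquad
\|u-S_\theta u\|_a\le B_{ab}\,\theta^{a-b}\|u\|_b. \tag{1}
$$

Fix an integer $k\ge0$ and real numbers $k<\rho\le k+1$, $\gamma>0$, $\delta>0$ and $\sigma$. Write

$$
J=\{0,1,\dots,k,\rho\},\qquad \sigma_s=\sigma-s\delta,
$$

and assume that $\sigma_s\in\mathcal I$ for all $s\in J$. Set

$$
K=\max\{1,\,A_{ab},\,B_{ab}\;:\;a\le b,\ \ a,b\in\{\sigma_s:s\in J\}\}.
$$

Let $F\subseteq\mathbb R^n$ be closed and $\Omega=\mathbb R^n\setminus F$. A *jet* on $F$ is a collection $f=(f^{(j)})_{|j|\le k}$ of maps $f^{(j)}:F\to E_{\sigma_{|j|}}$, indexed by multi-indices $j\in\mathbb N^n$. Its Taylor polynomials and remainders are

$$
P_y(x)=\sum_{|\ell|\le k}f^{(\ell)}(y)\frac{(x-y)^\ell}{\ell!},
\qquad
R_j(x,y)=f^{(j)}(x)-\partial^jP_y(x).
$$

The space $\operatorname{Lip}(\rho,F,\sigma,\gamma,\delta)$ consists of the jets for which some $M\ge0$ satisfies

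$$
\gamma^{|j|}\|f^{(j)}(x)\|_{\sigma_{|j|}}\le M,
\qquad
\gamma^\rho\|R_j(x,y)\|_{\sigma_\rho}\le M|x-y|^{\rho-|j|}
$$

for all $x,y\in F$ and $|j|\le k$. The least such $M$ is the norm $\|f\|$.

**Theorem.** *There is a linear operator*

$$
\mathcal E_k:\operatorname{Lip}(\rho,F,\sigma,\gamma,\delta)\to\operatorname{Lip}(\rho,\mathbb R^n,\sigma,\gamma,\delta)
$$

*such that, with $g=\mathcal E_kf$, the following hold.*

**(i)** *$g^{(j)}=f^{(j)}$ on $F$ for $|j|\le k$, and $\|g\|\le CK\|f\|$, where $C$ depends only on $k$ and $n$.*

**(ii)** *$g^{(0)}\in C^k(\mathbb R^n,E_{\sigma_\rho})$, and $\partial^jg^{(0)}=g^{(j)}$ for $|j|\le k$.*

**(iii)** *On $\Omega$, every $g^{(j)}$ takes values in $E_\infty$, and $g^{(0)}\in C^\infty(\Omega,E_a)$ for every $a\in\mathcal I$.*

**(iv)** *The operator depends on $k,F,\gamma,\delta$ and $(S_\theta)$, but not on $\rho$ or $\sigma$.*

## 2. Previous results and what is new

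For real-valued jets the result goes back to Whitney [9]; the version for $\operatorname{Lip}(\rho)$ is in Stein [8, Chapter VI]. Stein's proof also works for values in one fixed Banach space [2, Appendix B], and Jakob [4] treats one fixed locally convex space. Recent alternative treatments concern definable jets [6] and real-valued jets on finite sets [7]. These results do not cover the present situation, where $g^{(0)}$ must take values in $E_\sigma$ although the polynomials $P_y$ need not.

The theorem above is due to Baldi [1, Theorem 2.3], with the bound $CK_0K$ in place of $CK$, where

$$
K_0=\max\{1,A_{aa},B_{aa}:a\in\{\sigma_s:s\in J\}\}.
$$

His is the only earlier proof I know. His idea, which we keep, is to smooth each polynomial in Whitney's formula at a scale set by the distance to $F$.

The main difficulty is explained in [1, Remark 3.16]. To control the derivatives of the partition of unity, one must subtract a polynomial from the extension. The usual choice $P_p$ is too rough for the bound on $g^{(j)}$ in $E_{\sigma_{|j|}}$. Baldi therefore uses two different decompositions. The second requires another smoothing parameter, depending on $x$, and an estimate for differences of smoothing operators. His argument has 23 lemmas in [1, Section 3], supported by a further section on dyadic cubes.

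**The new step** removes this difficulty. To estimate in $E_{\sigma_s}$, we subtract only the terms of $P_p$ of degree less than $s$:

$$
P_p^s(x)=\sum_{|\ell|<s}f^{(\ell)}(p)\frac{(x-p)^\ell}{\ell!}
\qquad(s\in J).
$$

This polynomial takes values in $E_{\sigma_s}$. Its derivatives of order at least $s$ vanish, and $P_p^\rho=P_p$. The second inequality in (1) handles the terms that were kept, and the first handles those that were dropped. The three main estimates of [1] (Lemmas 3.18, 3.20 and 3.21) become special cases of one inequality, Lemma 2 below. No two smoothing operators are ever compared.

Two smaller choices remove most of the remaining work.

- We parametrize the smoothing operators by a length $r$ and set them equal to zero for $r>\gamma$. The smoothing inequalities then hold at every scale. This eliminates the separate estimates far from $F$, their patching with the estimates near $F$, and the final rescaling.
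- We take the partition of unity directly from dyadic lattices. No disjoint cubes or facts about neighbouring cubes are needed.

Several ingredients are classical. Measuring smoothness of order $s$ by local polynomial approximation of the corresponding degree is standard; see [5]. Letting smoothing operators vanish for small parameter is a familiar convention in Nash–Moser theory [3]. Lemma 1 is a form of Whitney's partition of unity, and the two cases in Section 3.4 are those of the classical proof [8].

The proof uses only elementary calculus, and assumes no extension or covering theorem. The removal of $K_0$ is a by-product. Section 4 shows that the remaining factor $K$ is necessary.

## 3. Proof of the theorem

If $F$ is empty, take $g=0$. Otherwise let $d(x)=\operatorname{dist}(x,F)$, and for each $x\in\mathbb R^n$ fix a nearest point $\bar x\in F$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $k$ and $n$.

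### 3.1. Notation

For $s\in J$ put $|u|_s=\gamma^s\|u\|_{\sigma_s}$. The construction will be linear, so we may assume $\|f\|\le1$. This means

$$
|f^{(\ell)}(p)|_{|\ell|}\le1,
\qquad
|R_\ell(p,q)|_\rho\le|p-q|^{\rho-|\ell|}
\qquad(p,q\in F,\ |\ell|\le k). \tag{2}
$$

Define $T_r=S_{(\gamma/r)^{1/\delta}}$ for $0<r\le\gamma$, and $T_r=0$ for $r>\gamma$. For all $r>0$ and $s,t\in J$,

$$
|T_ru|_s\le Kr^{s-t}|u|_t\qquad\text{if }s\le t, \tag{3}
$$

$$
|T_ru-u|_s\le Kr^{s-t}|u|_t\qquad\text{if }s\ge t. \tag{4}
$$

For $r\le\gamma$, these are (1) with $\theta^\delta=\gamma/r$. For $r>\gamma$, (3) is trivial, and (4) follows from $|u|_s\le\gamma^{s-t}|u|_t\le r^{s-t}|u|_t$.

We also record how to move the base point of a polynomial. Let $Q$ have degree at most $k$ and coefficients in $E_{\sigma_s}$, and let $|x-c|\le11r$. Then

$$
|\partial^\ell Q(c)|_s\le Nr^{s-|\ell|}\ \text{ for all }|\ell|\le k
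\quad\Longrightarrow\quad
|\partial^jQ(x)|_s\lesssim Nr^{s-|j|}\ \text{ for all }j. \tag{5}
$$

This follows term by term from $\partial^jQ(x)=\sum_m\partial^{j+m}Q(c)\,(x-c)^m/m!$.

### 3.2. The extension

**Lemma 1.** *There are functions $\varphi_i\in C_c^\infty(\Omega)$, numbers $r_i>0$ and points $q_i\in F$, depending only on $F$, with the following properties. The supports are locally finite in $\Omega$, each point lies in $\lesssim1$ of them, and $\sum_i\varphi_i=1$ on $\Omega$. For $x\in\operatorname{supp}\varphi_i$,*

$$
r_i\le d(x)\le|x-q_i|\le11r_i,
\qquad
|\partial^j\varphi_i(x)|\lesssim r_i^{-|j|}\quad(|j|\le k+1). \tag{6}
$$

*Proof.* Fix a smooth $\psi\ge0$ with $\psi(x)=1$ for $|x|\le1$ and $\psi(x)=0$ for $|x|\ge2$. The indices are all pairs $i=(r,z)$ with

$$
r\in2^{\mathbb Z},\qquad z\in\tfrac rn\mathbb Z^n,\qquad 3r\le d(z)\le9r.
$$

Put $r_i=r$, $q_i=\bar z$ and $\psi_i(x)=\psi((x-z)/r)$.

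On $\operatorname{supp}\psi_i$ we have $|x-z|\le2r$, which gives the distance inequalities in (6). A given $x$ therefore lies in supports for at most four values of $r$, and for at most $(4n+1)^n$ points $z$ for each $r$. Likewise, a compact subset of $\Omega$ meets only finitely many supports.

Given $x\in\Omega$, choose $r\in2^{\mathbb Z}$ with $4r\le d(x)<8r$, and $z\in\frac rn\mathbb Z^n$ with $|x-z|\le r$. Then $i=(r,z)$ is an index and $\psi_i(x)=1$.

Thus $\Psi=\sum_i\psi_i$ is smooth on $\Omega$, with $\Psi\ge1$ and $|\partial^j\Psi|\lesssim d^{-|j|}$ for $|j|\le k+1$. Take $\varphi_i=\psi_i/\Psi$. The quotient rule gives the derivative bounds in (6). ∎

Let $T_r$ act on the coefficients of polynomials. Set $g^{(j)}=f^{(j)}$ on $F$, and on $\Omega$ set

$$
g^{(0)}=\sum_i\varphi_i\,T_{r_i}P_{q_i},
\qquad g^{(j)}=\partial^jg^{(0)}. \tag{7}
$$

This definition is linear in $f$ and involves neither $\rho$ nor $\sigma$, which gives (iv). Locally on $\Omega$, $g^{(0)}$ is a finite sum of fixed vectors of $E_\infty$ multiplied by smooth scalar functions. This gives (iii).

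### 3.3. The main estimate

**Lemma 2.** *Fix $x\in\Omega$ and let $p=\bar x$. For all $s\in J$ and $|j|\le k+1$,*

$$
\big|\partial^j(g^{(0)}-P_p^s)(x)\big|_s\lesssim K\,d(x)^{s-|j|}. \tag{8}
$$

*Proof.* The point $p$ stays fixed under differentiation. Since $\sum_i\varphi_i=1$, on $\Omega$ we have

$$
g^{(0)}-P_p^s=\sum_i\varphi_iQ_i,
\qquad Q_i=T_{r_i}P_{q_i}-P_p^s.
$$

Consider an index $i$ with $x\in\operatorname{supp}\varphi_i$, and write $r=r_i$, $q=q_i$. By (6), $|x-p|\le11r$ and $|p-q|\le22r$.

For $|\ell|\le k$, the definition of the remainder says that $\partial^\ell P_q(p)=f^{(\ell)}(p)-R_\ell(p,q)$. Hence

$$
\partial^\ell Q_i(p)=-T_rR_\ell(p,q)+
\begin{cases}
T_rf^{(\ell)}(p)&\text{if }|\ell|\ge s,\\[2pt]
T_rf^{(\ell)}(p)-f^{(\ell)}(p)&\text{if }|\ell|<s.
\end{cases}
$$

By (2), and (3) with $t=\rho$, the first term satisfies

$$
|T_rR_\ell(p,q)|_s\le Kr^{s-\rho}(22r)^{\rho-|\ell|}\lesssim Kr^{s-|\ell|}.
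$$

For the second term take $t=|\ell|$, and use (3) in the upper case and (4) in the lower case. By (2), both give the bound $Kr^{s-|\ell|}$.

Now (5), with $c=p$, yields $|\partial^mQ_i(x)|_s\lesssim Kr^{s-|m|}$ for all $m$. By the Leibniz rule and (6),

$$
|\partial^j(\varphi_iQ_i)(x)|_s\lesssim Kr^{s-|j|}\lesssim K\,d(x)^{s-|j|}.
$$

Only $\lesssim1$ indices contribute at $x$, so (8) follows. ∎

### 3.4. Conclusion

We use (8) in three cases. First take $s=|j|\le k$. Then $\partial^jP_p^s=0$, so

$$
|g^{(j)}(x)|_{|j|}\lesssim K. \tag{9}
$$

Next take $s=\rho$ and $|j|\le k$:

$$
|g^{(j)}(x)-\partial^jP_{\bar x}(x)|_\rho\lesssim K\,d(x)^{\rho-|j|}. \tag{10}
$$

Both inequalities hold on all of $\mathbb R^n$: for $x\in F$, (9) follows from (2), and the left side of (10) is zero. Finally, $s=\rho$ and $|j|=k+1$ give

$$
|\partial^jg^{(0)}(x)|_\rho\lesssim K\,d(x)^{\rho-k-1}
\qquad(x\in\Omega). \tag{11}
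$$

Inequality (9) is the required bound on the components of $g$. To treat its remainders, put

$$
G_y(x)=\sum_{|\ell|\le k}g^{(\ell)}(y)\frac{(x-y)^\ell}{\ell!}.
$$

Let $x\ne y$ in $\mathbb R^n$ and $r=|x-y|$. We claim that

$$
|g^{(j)}(x)-\partial^jG_y(x)|_\rho\lesssim Kr^{\rho-|j|}
\qquad(|j|\le k). \tag{12}
$$

*Case $d(y)\ge2r$.* On the segment from $y$ to $x$ we have $d\ge r$, so the segment lies in $\Omega$. Since $\rho\le k+1$, (11) shows that the derivatives of $g^{(0)}$ of order $k+1$ are $\lesssim Kr^{\rho-k-1}$ there. Taylor's formula for $\partial^jg^{(0)}$ bounds the left side of (12) by

$$
\lesssim Kr^{\rho-k-1}\,r^{k+1-|j|}=Kr^{\rho-|j|}.
$$

*Case $d(y)<2r$.* Then $d(x)<3r$ and $|\bar x-\bar y|<6r$. The vector in (12) is $\partial^j(G_x-G_y)(x)$, and

$$
G_x-G_y=(G_x-P_{\bar x})+(P_{\bar x}-P_{\bar y})+(P_{\bar y}-G_y).
$$

These three polynomials satisfy the hypothesis of (5), with $s=\rho$ and $N\lesssim K$, at $c=x$, $c=\bar x$ and $c=y$ respectively. For the first and third this follows from (10), and for the second from (2). Applying (5) to each proves (12).

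Inequalities (9) and (12) prove (i).

If $|j|<k$, then $\rho-|j|>1$, so (12) gives $g^{(j)}(x)=\partial^jG_y(x)+o(|x-y|)$ in $E_{\sigma_\rho}$ as $x\to y$. Hence $g^{(j)}$ is Fréchet differentiable at every $y$. Its first partial derivatives there are those of $\partial^jG_y$, namely $g^{(j+e_m)}(y)$, where $e_1,\dots,e_n$ are the unit multi-indices. If $|j|=k$, (12) says that $g^{(j)}$ is Hölder continuous. This proves (ii) and completes the proof of the theorem. ∎

**Remark.** The particular numerical constants in (5) and (6) play no role. Take $\gamma=1$ and use the partition of unity of the Whitney cubes, with $r_i$ the diameter of the $i$-th cube and $q_i$ a point of $F$ nearest to it. Then (7) is exactly Baldi's operator, so the argument above also proves the bound $CK$ for that operator.

## 4. The factor $K$ is necessary

**Proposition.** *Let $n\ge1$, $k\ge1$, $k<\rho\le k+1$ and $L\ge1$. There are a scale with $K=L$ and a jet of norm $1$ on $F=\{0\}$ all of whose extensions have norm at least $L/2$.*

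*Proof.* Take $\gamma=\delta=1$, $\sigma=\rho$ and $\mathcal I=\{\rho-s:s\in J\}$. Define

$$
w_1=h,\qquad w_s=Lh^s\quad(s\in J\setminus\{1\}),
$$

where $h\in(0,1)$ is so small that $w_s$ decreases with $s$. Let $E_{\rho-s}=\mathbb R$ with norm $w_s|u|$. Let $S_\theta$ be the identity for $\theta\ge1/h$, and zero for $\theta<1/h$.

For all $s,t\in J$ we have $w_s/w_t\le Lh^{s-t}$. This is at most $L\theta^{t-s}$ when $s\le t$ and $\theta\ge1/h$, and also when $s\ge t$ and $\theta<1/h$. So (1) holds with $A_{ab}=B_{ab}=L$.

Let $f^{(e_1)}(0)=1/h$ and let all other components vanish. Then $\|f\|=1$ and $P_0(x)=x_1/h$. Suppose that $g$ is an extension of norm $M$, and put $v=g^{(0)}(he_1)$. The bounds on $g^{(0)}(he_1)$ and on its remainder at the pair $(he_1,0)$ read

$$
L|v|\le M,
\qquad
Lh^\rho|v-1|\le Mh^\rho.
$$

Therefore $1\le|v|+|v-1|\le2M/L$. ∎
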